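# Performance Limits of Single-Anchor Positioning in Unresolved Multipath

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limits of single-anchor MIMO-OFDM positioning are determined for channels with arbitrarily many single-bounce paths and no minimum separation between them. For large bandwidth and arrays, we find the exact information on position, orientation, clock offset and velocity, in two and three dimensions. The known formula for resolved paths is the error covariance of a linear regression over the aperture. The true limit is obtained by replacing this regression with a conditional expectation. We construct an estimator that approaches the limit without estimating any path, and we prove that in dense multipath no estimator does better, even with a perfect map of the scatterers. In the static planar case, unresolved multipath increases the position error bound by a factor of at most 1.0816…, which is sharp. We also determine the optimal error rate at lower signal-to-noise ratio (SNR) and the threshold below which positioning becomes impossible.

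## I. Introduction

Large bandwidth and antenna arrays allow a terminal to be located from a single base station. Multipath plays a central role in this: each single-bounce path supplies more measurements than are needed to locate its scatterer, and the surplus constrains the terminal.

The equivalent Fisher information matrix (EFIM) [2] is the usual measure of this surplus. Single-anchor bounds were derived in [3], [4], and it was shown in [5] that a single-bounce path in the plane contributes a matrix of rank one. Kakkavas et al. [1] included clock offset and mobility, and showed that such paths can synchronize the terminal. The closed forms in [1], [4], [5] keep the number of paths fixed while the resolution grows, so that the paths become orthogonal.

Rough surfaces and extended objects produce paths that the receiver cannot separate. In ranging, path overlap is known to destroy information [2], and diffuse multipath is commonly treated as interference [6]. Wen et al. [7] demonstrated by simulation that diffuse multipath can be used for positioning. Recent methods start from extracted path parameters [8] or from a parametric model of the reflecting surfaces [9]. To our knowledge, it has remained open how much of the information predicted in [1], [5] can be obtained when paths cannot be resolved.

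We answer this question for the far-field single-bounce model. Our contributions are as follows:

- We identify the exact asymptotic information for arbitrary scattering profiles, with an achievability theorem and a matching converse that covers biased estimators.
- We show that a fixed fraction of the resolved-path information always survives. In the static planar case the best such fraction is $(1263-7\sqrt{21})/1440=0.8548\ldots$
- For resolution $1/N$ in $r$ space dimensions, we show that the SNR threshold for positioning has order $N^{r/2}\sqrt{\log N}$. Above it, the optimal squared error at SNR $S$ has order $1/(SN^2)+N^{r-2}/S^2$.

The estimator rests on an operator that annihilates all single-bounce channels of a given terminal state. Annihilators have been used for curve recovery from Fourier data [10] and in seismic imaging [11]. We also borrow the projection view of semiparametric efficiency [12] and the notion of a semiclassical measure [13]. A two-term dependence on SNR is familiar from passive time-delay estimation [14].

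Section II gives the model, and Section III defines the information and the estimator. The theorems are stated in Section IV and evaluated in Section V. Section VI concludes, and the appendices contain the proofs.

**Notation:** We write $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalized Haar measure. The norm and inner product of $L^2(\mathbb T^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter conjugate-linear in its first argument. The symbol $|\cdot|$ denotes Euclidean norm, distance on the torus, cardinality or measure. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$, and $a_N\gg b_N$ means $a_N/b_N\to\infty$.

## II. System Model

### A. Geometry

Let $r\in\{2,3\}$. The transmitter is at the origin of $\mathbb R^r$ and has known orientation. The receiver has position $p\ne0$, orientation $O\in SO(r)$ and clock offset $b$, measured in meters. In the dynamic scenario it also has velocity $v_{\rm R}$. Using a chart for $O$, we collect these in a *state* $\vartheta$ that lies in a compact set $\Theta\subset\mathbb R^q$.

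The path through a scatterer $s$ has departure direction, arrival direction and length
$$u=\frac{s}{|s|},\qquad w=\frac{s-p}{|s-p|},\qquad \ell=|s|+|s-p|.$$
The line-of-sight (LOS) path is labelled $s=*$ and has $u=-w=p/|p|$ and $\ell=|p|$.

Both arrays have half-wavelength spacing. They are linear for $r=2$ and rectangular for $r=3$. The *signature* of a path is its vector of phase increments across antennas, subcarriers and symbols,
$$x(s,\vartheta)=\big(\pi\Pi u,\ \pi\Pi O^Tw,\ c_1(\ell+b),\ c_2\,v_{\rm R}\cdot w\big)\in\mathbb T^d. \tag{1}$$
Here $\Pi$ keeps the first $r-1$ coordinates, and $c_1,c_2\neq0$ are system constants. The last entry is omitted in the static scenario. Thus $d=2r-1$ in the static and $d=2r$ in the dynamic scenario.

We fix a known compact set $\mathcal A$ of admissible pairs $(s,\vartheta)$, with $\vartheta\in\Theta$, that contains $\{*\}\times\Theta$. Admissible scatterers lie strictly in front of both arrays and off the segment $[0,p]$. Delay and Doppler are not aliased: on $\mathcal A$, their coordinates stay in fixed open intervals of length $2\pi$. Put
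$$M_\vartheta=\{x(s,\vartheta):(s,\vartheta)\in\mathcal A\},\qquad A=\partial_sx,\qquad B=\partial_\vartheta x,$$
and let $P$ be the orthogonal projector onto $\ker A^T$. For the LOS path, $A$ is empty and $P=I$.

Every scattered path satisfies $\ell>|p|$ and
$$|s|=\frac{\ell^2-|p|^2}{2(\ell-p\cdot u)}. \tag{2}$$
Hence $x(\cdot,\vartheta)$ has a smooth left inverse. It follows that $A$ has rank $r$, that $x(\cdot,\vartheta)$ is uniformly bi-Lipschitz on $\mathcal A$, and that scattered signatures stay away from the LOS signature.

### B. Signal Model

Let $\Omega=\prod_{c=1}^d(-\omega_c/2,\omega_c/2)$, $\mathcal K=\mathbb Z^d\cap N\Omega$ and $n=|\mathcal K|$. The array sides and the numbers of subcarriers and symbols are therefore proportional to $N$. We assume orthogonal pilots, a narrowband far-field array response and no intercarrier interference. The observations are then
$$y_k=\sqrt{S/n}\,\sum_l h_l\,e^{-jk\cdot x(s_l,\vartheta)}+\eta_k,\qquad k\in\mathcal K, \tag{3}$$
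with independent $\eta_k\sim\mathcal{CN}(0,1)$. The gains have deterministic magnitudes with $\sum_l|h_l|^2=1$, and independent uniform phases. At most one path is the LOS path. The total SNR satisfies $1\le S\le N^{K_0}$ for an arbitrary fixed $K_0$.

A *scene* is a finite list of paths $(s_l,|h_l|)$. Its *power profile* is $\nu_N=\sum_l|h_l|^2\delta_{s_l}$. We consider arbitrary sequences of scenes and true states $\vartheta_N$ such that

- every $(s_l,\vartheta_N)$ lies in $\mathcal A$;
- $\vartheta_N$ converges to an interior point $\vartheta_0$ of $\Theta$;
- $\nu_N$ converges weakly to a probability measure $\nu$.

The number of paths and their separation are unrestricted. The profile $\nu$ is unknown and may be singular.

## III. The Information Matrix and the Estimator

### A. Information Matrices

Let $\xi$ be uniform on $\Omega$, and put $X=B^T\xi$ and $Y=A^T\xi$. For an isolated path, the Fisher information on $(\vartheta,s)$ is asymptotically $2SN^2|h_l|^2\operatorname{Cov}(X,Y)$, where $\operatorname{Cov}(X,Y)$ is the joint covariance matrix. Eliminating $s$ gives the resolved-path EFIM of [1], [5], which is $2SN^2|h_l|^2$ times
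$$J_{\rm res}(s)=\mathbb E_\xi XX^T-\mathbb E_\xi XY^T(\mathbb E_\xi YY^T)^{-1}\mathbb E_\xi YX^T. \tag{4}$$
This is the error covariance of the best *linear* predictor of $X$ from $Y$.

**Definition 1.** The *unresolved information* is
$$J(s)=\mathbb E_\xi\,\psi\psi^T,\qquad \psi=X-\mathbb E_\xi[X\mid Y]. \tag{5}$$
At $\vartheta_0$, we set $J=\int J(s)\,d\nu$ and $J_{\rm res}=\int J_{\rm res}(s)\,d\nu$.

Geometrically, $\psi$ is $B^T$ times the displacement of $\xi$ from the centroid of the slice $\Omega\cap(\xi+\ker A^T)$. This centroid depends continuously on $A$ and on the interior point $\xi$. Hence $\psi$ is bounded and continuous on $\mathcal A\times\Omega$.

**Definition 2.** The scenes are *identifiable* if $J\succ0$ and no $\vartheta\in\Theta\setminus\{\vartheta_0\}$ satisfies $x(\operatorname{supp}\nu,\vartheta_0)\subset M_\vartheta$.

**Proposition 1.** If $\operatorname{supp}\nu$ has positive Lebesgue measure in $\mathbb R^r$, then the scenes are identifiable, with or without a LOS path.

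*Proof:* See Appendix D.

**Definition 3.** The scenes are *non-fading* if, summing over scattered paths,
$$\sum_{l\ne l'}\frac{|h_l|^2|h_{l'}|^2}{1+N|s_l-s_{l'}|}\to0. \tag{6}$$

Condition (6) holds for finitely many fixed distinct paths. It also holds whenever $\nu$ has no atom other than the LOS path, however many paths share each resolution cell. It fails only when several paths in one cell jointly carry a fixed fraction of the total power.

### B. The Estimator

We identify a sequence $(y_k)$ with the function $\sum_ky_ke^{jk\cdot x}$ on $\mathbb T^d$. The taper $T_\varphi$ multiplies the $k$-th Fourier coefficient by $\varphi(k/N)$.

**Lemma 1.** There is a smooth compactly supported $F:\mathbb T^d\times\mathbb R^q\to\mathbb R^d$ with $F=0$ and $\partial_xF=P$ at $(x(s,\vartheta),\vartheta)$, for all $(s,\vartheta)$ near $\mathcal A$. For every $\varepsilon>0$ there are also

- finitely many real $\varphi_i\in C_c^\infty(\Omega)$;
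- smooth $q\times d$ matrix functions $C_i(x,\vartheta)$;
- an $\mathbb R^q$-valued polynomial $\gamma(Y)$ whose coefficients are smooth in $(s,\vartheta)$,

such that, with $F_i=C_iF$ and $\psi_\varepsilon=\sum_i\partial_xF_i\,\nabla\varphi_i$, we have everywhere on $\mathcal A$
$$\mathbb E_\xi|\psi_\varepsilon-\psi|^2\le\varepsilon^2,\qquad \mathbb E_\xi|X-\gamma(Y)-\psi|^2\le\varepsilon^2. \tag{7}$$

*Proof:* See Appendix A.

The first approximation in (7) gives achievability and the second gives the converse. Define the $q$-tuple of operators
$$L_\vartheta y=\sum_iT_{\varphi_i}\big(F_i(\cdot,\vartheta)\,y\big). \tag{8}$$
It annihilates every path that is admissible for $\vartheta$, up to an error smaller than any power of $1/N$.

Fix $\varepsilon\in(0,1)$ and a radius $\rho\ge1$. Choose a nonzero $g\in C_c^\infty(\Omega)$ with $0\le g\le1$ and $g=1$ on the supports of all $\varphi_i$. Partition the state space and the scatterer space into *cells*, which are cubes of side $1/N$.

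1. **Splitting.** Generate an independent copy $\eta^\circ$ of the noise. Put $y'=y+\eta^\circ/\varepsilon$ and $y''=y-\varepsilon\eta^\circ$. Their noise terms are independent.

2. **Energy search.** For a state cell $Q$ meeting $\Theta$ and a set $\mathcal C$ of scatterer cells, let $U(Q,\mathcal C)$ be the $\rho/N$-neighborhood of the admissible signatures with $\vartheta\in Q$ and $s\in\{*\}\cup\bigcup\mathcal C$. Select the candidate $U$ that maximizes
$$\|1_UT_gy'\|^2-(1+\varepsilon^{-2})\operatorname{tr}(T_g1_UT_g), \tag{9}$$
and take any $\tilde\vartheta\in Q\cap\Theta$ from its state cell.

3. **Annihilation.** Let $\hat\vartheta_\varepsilon$ be the zero in $\Theta$ nearest to $\tilde\vartheta$ of
$$\Psi(\vartheta)=\frac1S\operatorname{Re}\Big[\langle1_UT_gy'',L_\vartheta y''\rangle-(1+\varepsilon^2)\operatorname{tr}(T_g1_UL_\vartheta)\Big]. \tag{10}$$
If there is no zero, return $\tilde\vartheta$.

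In the *general case*, $\mathcal C$ is the set of all $V=O(N^r)$ cells that contain admissible scatterers, so only $Q$ is searched. In the *sparse case*, the scatterers are known to occupy at most $V\ge1$ cells, and $\mathcal C$ ranges over all such sets of cells.

## IV. Asymptotic Analysis and Geometric Interpretation

### A. The Exact Limit

**Theorem 1** *(Achievability).* Suppose that $S\gg N^r$ in the general case, or $S\gg V\log N$ in the sparse case. Let $\rho\to\infty$ sufficiently slowly, at a rate that depends only on $N$, $S$ and $V$. For every identifiable sequence of scenes, the normalized error $E_N=\sqrt{2S}\,N(\hat\vartheta_\varepsilon-\vartheta_N)$ behaves as follows.

(a) If the scenes are non-fading, then for all small $\varepsilon$ it converges in law to $\mathcal N(0,\Sigma_\varepsilon)$. The matrix $\Sigma_\varepsilon$ depends on the scenes and states only through $(\vartheta_0,\nu)$, and
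$$\lim_{\varepsilon\to0}\Sigma_\varepsilon=J^{-1}.$$

(b) Without condition (6), every subsequence has a further subsequence along which
$$\lim_{\varepsilon\to0}\limsup_N\big|\mathbb Ef(E_N)-\mathbb Ef(\mathbf J^{-1/2}Z)\big|=0$$
for every bounded continuous $f$. Here $\mathbf J$ is a random, almost surely positive definite matrix with $\mathbb E\mathbf J=J$, and $Z\sim\mathcal N(0,I)$ is independent of it.

*Proof:* See Appendix B.

Thus a fading cluster makes the attained information random, but leaves its mean equal to $J$.

**Theorem 2** *(Converse).* Suppose that $J\succ0$ and that $\operatorname{supp}\nu\times\{\vartheta_0\}$ lies in the interior of $\mathcal A$. There are non-fading scenes with $\nu_N\to\nu$ such that, for every estimator $\hat\vartheta$ and every matrix $W$,
$$\lim_{\beta\to\infty}\liminf_N\sup_{|\vartheta-\vartheta_0|\le\beta/(N\sqrt S)}\mathbb E_\vartheta\min\big\{2SN^2|W(\hat\vartheta-\vartheta)|^2,\beta\big\}\ \ge\ \operatorname{tr}(WJ^{-1}W^T). \tag{11}$$
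This holds even if the estimator knows all scatterer positions and powers.

*Proof:* See Appendix C.

Theorem 1(a) holds along every sequence $\vartheta_N\to\vartheta_0$. For identifiable scenes and $S\gg N^r$, the left side of (11) is therefore at most $\operatorname{tr}(W\Sigma_\varepsilon W^T)$ for our estimator, and the two bounds meet as $\varepsilon\to0$. With $W$ selecting the position, the exact local minimax position error bound (PEB) is
$$\mathrm{PEB}=\sqrt{\frac{\operatorname{tr}(WJ^{-1}W^T)}{2SN^2}}.$$

### B. The Cost of Unresolved Paths

**Theorem 3** *(Comparison with resolved paths).* In every scenario,
$$(5/6)^{d-1}J_{\rm res}(s)\preceq J(s)\preceq J_{\rm res}(s), \tag{12}$$
and $J(*)=J_{\rm res}(*)$.

In the static planar scenario, let $z$ span $\ker A^T$. Let $a_1,a_2\in[0,1]$ be the ratios of the two smaller numbers among $|z_c|/\omega_c$, $c=1,2,3$, to the largest. Then $J(s)=\kappa J_{\rm res}(s)$, where
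$$\kappa=(1+a_1^2+a_2^2)\Big(1-\frac{a_1+a_2}{2}+\frac{3a_1a_2}{10}\Big)\ \ge\ \kappa_*=\frac{1263-7\sqrt{21}}{1440}. \tag{13}$$
Equality holds at $a_1=a_2=(9-\sqrt{21})/12$.

*Proof:* See Appendix D.

To interpret (13), let $\theta_{\rm T},\theta_{\rm R}$ be the angles of $u,w$, and put $\Delta\theta=\theta_{\rm R}-\theta_{\rm T}$. Every displacement of the scatterer obeys
$$(1+\cos\Delta\theta)\big(|s|\,d\theta_{\rm T}-|s-p|\,d\theta_{\rm R}\big)=\sin\Delta\theta\,d\ell.$$
The numbers $z_c^2/\omega_c^2$ are proportional to the variances that the three measurements contribute to this relation. These are the three summands of the inverse path intensity $1/f_l$ in [1, Theorem 1]. The direction of information found there is therefore unchanged in unresolved multipath, and its intensity is multiplied by $\kappa$.

### C. The SNR Threshold

Put
$$\delta_N^2=\frac1{SN^2}+\frac{N^{r-2}}{S^2},\qquad S_*=N^{r/2}\sqrt{\log N}.$$

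**Theorem 4** *(Optimal rate and threshold).*

(a) If $S\gg S_*$, then for identifiable non-fading scenes and all small $\varepsilon$, the estimator for the general case satisfies
$$\lim_{\rho\to\infty}\limsup_N\ \mathbb P\big(|\hat\vartheta_\varepsilon-\vartheta_N|>\rho^d\delta_N\big)=0.$$

Now let $d\nu=a(s)^2ds$ with $a\in C_c^\infty(\mathbb R^r)$. Suppose that $\operatorname{supp}a\times\{\vartheta_0\}$ lies in the interior of $\mathcal A$ and that $\operatorname{supp}a$ avoids the line through the two terminals. There are non-fading scenes with $\nu_N\to\nu$ for which the following hold.

(b) There is $c>0$ such that, for large $N$, every estimator makes a position error of at least $c\min(\delta_N,1)$ with probability at least $1/4$, at some state within $2c\min(\delta_N,1)$ of $\vartheta_0$.

(c) Suppose that $S\ll S_*$ and that the clock offset is uniform on a sufficiently short fixed interval around its value in $\vartheta_0$. For every value of the other state components near $\vartheta_0$, the total variation distance between the observation and pure noise tends to zero. In particular, consistent positioning is impossible.

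*Proof:* See Appendix E.

For a given SNR, more resolution does not always help in diffuse multipath. In the plane, the error saturates at order $1/S$ once $N$ exceeds $\sqrt S$. In space, the best resolution parameter has order $S^{1/3}$ and gives an error of order $S^{-5/6}$.

## V. Numerical Evaluation

The table lists values of (13). The last column is the ratio of the true PEB to the resolved-path PEB when all paths have the given $\kappa$.

| $(a_1,a_2)$ | $\kappa$ | $\kappa^{-1/2}$ |
|---|---|---|
| $(0,0)$ or $(1,0)$ | 1 | 1 |
| $(1/3,0)$ | 0.926 | 1.039 |
| $(1,1)$ | 0.900 | 1.054 |
| $(1,2/3)$ | 0.896 | 1.056 |
| $(0.368,0.368)$ | 0.855 | 1.082 |

Integrating (13) gives $J\succeq\kappa_*J_{\rm res}$ for every profile. The static planar PEB thus exceeds its resolved-path value by less than 8.2%. The factor $\kappa_*^{-1/2}$ is approached by profiles concentrated near a minimizing geometry.

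By (12), the PEB ratio is at most 1.32 in the dynamic planar case, 1.44 in the static spatial case and 1.58 in the dynamic spatial case. These three values are not claimed to be sharp.

## VI. Conclusion

We determined the asymptotic limit of single-anchor positioning without assuming sparse or resolvable multipath. The limit is given by a conditional covariance over the aperture, lies within a constant factor of the resolved-path bound, and is approached without estimating any path. We also found the SNR threshold and the optimal error rate above it. Multiple bounces, near-field wavefronts and scatterers that approach the LOS segment lie outside the model.

## Appendix A: Auxiliary Results

Unless stated otherwise, constants may depend on the system and on $\varepsilon$. They never depend on $N$, $\rho$ or the number of paths.

*Proof of Lemma 1.* The map $(s,\vartheta)\mapsto(x(s,\vartheta),\vartheta)$ embeds a neighborhood of $\mathcal A$. By the tubular neighborhood theorem, points near the image of $\mathcal A$ have a unique representation $(x(s,\vartheta)+z,\vartheta)$ with $z\in\ker A^T$ small. Let $F$ be $z$ times a cutoff. The same construction extends any smooth function of $(s,\vartheta)$ to $\mathbb T^d\times\mathbb R^q$.

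Fix $(s,\vartheta)$, and let $\mathcal Y\subset L^2(\Omega)$ be the closed subspace of functions of $Y$. Polynomials in $Y$ are dense in $\mathcal Y$. By integration by parts, the functions $c^TP\nabla\varphi$, with $c\in\mathbb R^d$ and $\varphi\in C_c^\infty(\Omega)$, are orthogonal to $\mathcal Y$.

Their span is dense in $\mathcal Y^\perp$. Indeed, if $f$ is orthogonal to all of them, then $P\nabla f=0$ as a distribution. Mollifying and slightly dilating $f$ gives smooth approximations on $\Omega$ with the same property. These are constant on the convex slices $\{Y=\text{const}\}$, so $f\in\mathcal Y$.

We can therefore write
$$X=\gamma(Y)+\sum_iC_iP\nabla\varphi_i+e,\qquad \mathbb E_\xi|e|^2<\varepsilon^2.$$
With $\gamma$, $C_i$ and $\varphi_i$ frozen, the inequality persists near $(s,\vartheta)$. A finite smooth partition of unity gives such a representation on all of $\mathcal A$, with smooth coefficients. Projecting $e$ onto $\mathcal Y^\perp$ and onto $\mathcal Y$ gives (7). ∎

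Differentiating $F(x(s,\vartheta),\vartheta)=0$ gives, on $\mathcal A$,
$$\partial_\vartheta F=-PB,\qquad \partial_xF_i\,A=0,\qquad \partial_xF_i\,B=-\partial_\vartheta F_i. \tag{14}$$

Let $e_z(x)=n^{-1/2}\sum_{k\in\mathcal K}e^{jk\cdot(x-z)}$ and $e_z^\varphi=T_\varphi e_z$. With $x_l=x(s_l,\vartheta_N)$ and $H=\sum_lh_le_{x_l}$, model (3) reads $y=\sqrt SH+\eta$. Independence of the phases gives
$$\mathbb E\Big\|\sum_lh_lf_l\Big\|^2=\sum_l|h_l|^2\|f_l\|^2 \tag{15}$$
for deterministic $f_l$. Uniform bounds for one path thus become mean-square bounds for the whole channel, whatever the number of paths.

**Lemma 2.** Let $\varphi\in C_c^\infty(\Omega)$ and $t>0$. Uniformly in $z$ and in $f$ from a bounded subset of $C^\infty(\mathbb T^d)$,
$$|e_z^\varphi(x)|\le C_tN^{d/2}(1+N|x-z|)^{-t}, \tag{16}$$
$$\|T_\varphi(fe_z)-f(z)e_z^\varphi\|\le C_tN^{-t}, \tag{17}$$
$$N(fT_\varphi-T_\varphi f)=j\sum_c(\partial_cf)T_{\partial_c\varphi}+O(1/N), \tag{18}$$
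where the last error is in operator norm.

*Proof.* Poisson summation gives (16).

The $k$-th coefficient of $fe_z$ is $n^{-1/2}e^{-jk\cdot z}\sum_{k':\,k-k'\in\mathcal K}\hat f(k')e^{jk'\cdot z}$. If $k/N\in\operatorname{supp}\varphi$, the terms missing from the Fourier series of $f(z)$ all have $|k'|\ge cN$. This proves (17).

The $(k,k')$ entry of the left side of (18) is $N\hat f(k-k')(\varphi(k'/N)-\varphi(k/N))$. It equals
$$-\hat f(k-k')\,(k-k')\cdot\nabla\varphi(k'/N)+O\big(|k-k'|^2|\hat f(k-k')|/N\big).$$
Schur's test gives (18). ∎

A *symbol* is a finite sum $a=\sum_if_i(x)\varphi_i(\xi)$ with real smooth $f_i$ and real $\varphi_i\in C_c^\infty(\Omega)$. Put $\operatorname{Op}(a)=\sum_if_iT_{\varphi_i}$. Let $\bar\nu$ be the image of $\nu$ under $x(\cdot,\vartheta_0)$.

**Lemma 3.** There is a tight sequence of random positive measures $m_N$ such that, for all symbols $a,a'$,
$$\langle H,\operatorname{Op}(a)H\rangle=\int a\,dm_N+o_P(1),\qquad \langle\operatorname{Op}(a)H,\operatorname{Op}(a')H\rangle=\int aa'\,dm_N+o_P(1). \tag{19}$$
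Every subsequential limit in law $m$ has $\mathbb Em=\bar\nu\otimes\operatorname{Unif}(\Omega)$, and almost surely $m$ has the same support as $\mathbb Em$. For non-fading scenes, $m=\mathbb Em$ almost surely.

*Proof.* Take a real $\chi\in C_c^\infty(\mathbb R^d)$ with $\int\chi^2=1$. Put $\chi_\xi=N^{d/4}\chi(\sqrt N(\cdot-\xi))$ and
$$dm_N=|T_{\chi_\xi}H(x)|^2\,dx\,d\xi.$$
These measures live on a fixed compact set. Their mass is $\|H\|^2$, which has mean $1$ and variance at most $1$. This gives tightness and uniform integrability.

The operator $\int\varphi(\xi)T_{\chi_\xi}fT_{\chi_\xi}\,d\xi$ has entries
$$\hat f(k-k')\Big[\varphi(k'/N)+O\big((1+|k-k'|)/\sqrt N\big)\Big].$$
Schur's test gives the first part of (19). The second part follows by commuting factors with (18).

By (15), (17) and (18), $fT_\varphi H=\sum_lh_lf(x_l)e^\varphi_{x_l}+o(1)$ in mean square. Pair this sum with $H$. The diagonal terms converge to $\int f\,d\bar\nu\cdot\mathbb E_\xi\varphi$. The off-diagonal terms are centered and mutually orthogonal. Since $\langle e_z,e^\varphi_{z'}\rangle=n^{-1/2}e^\varphi_{z'}(z)$, their total variance is at most
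$$C\sum_{l\ne l'}|h_l|^2|h_{l'}|^2(1+N|x_l-x_{l'}|)^{-1},$$
which tends to zero under (6). This identifies $\mathbb Em$ on $\mathbb T^d\times\Omega$, and also $m$ in the non-fading case. No mass lies elsewhere, because $\mathbb Em$ has total mass $1$.

For the support we use Ullrich's inequality [15]. It states that a sum $G$ of fixed vectors in a complex Banach space, multiplied by independent uniform phases, satisfies
$$\exp\mathbb E\log\|G\|\ge c\,(\mathbb E\|G\|^2)^{1/2}$$
with an absolute $c>0$. Markov's inequality then gives $\mathbb P(\|G\|^2<t\,\mathbb E\|G\|^2)\le C/\log(1/t)$ for $0<t<1$.

For continuous $a\ge0$, the integral $\int a\,dm_N$ is the squared Hilbert norm of such a sum. Hence $\int a\,dm>0$ almost surely whenever its mean is positive. Applying this to a countable base of open sets completes the proof. ∎

## Appendix B: Proof of Theorem 1

Pass to a subsequence along which $m_N$ converges in law to $m$. This subsequence does not depend on $\varepsilon$, and none is needed for non-fading scenes. Regard $\psi$ as a function on $M_{\vartheta_0}\times\Omega$ and put
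$$\mathbf J=\int\psi\psi^T\,dm.$$
Lemma 3 gives $\mathbb E\mathbf J=J$. If $v^T\mathbf Jv=0$, then the continuous function $v\cdot\psi$ vanishes on the support of $\mathbb Em$ within $\mathbb T^d\times\Omega$, so $v^TJv=0$. Thus $\mathbf J\succ0$ almost surely.

The logarithm of the number of candidates in (9) is $O(\Lambda)$, where $\Lambda=\log N$ in the general case and $\Lambda=V\log N$ in the sparse case. Each candidate has $n|U|\le C\rho^dV$. Choose $\rho\to\infty$ so slowly that
$$\rho\ll N,\qquad \sqrt{\rho^dV\Lambda}+\Lambda\ll S, \tag{20}$$
$$\rho^{d+2}V\ll S. \tag{21}$$
Condition (21) will be used only in Step 6.

**Step 1: The selected region contains the signal.** Put $d\mu_N=|T_gH|^2dx$. The operator $T_g1_UT_g$ lies between $0$ and $I$ and has trace at most $C\rho^dV$.

By Bernstein's inequality and a union bound, the centered noise term of (9) is $O_P(\sqrt{\rho^dV\Lambda}+\Lambda)$, uniformly over the candidates. Given $H$, the cross term is Gaussian, so it is uniformly $O_P(\sqrt{S\Lambda})$. Hence (9), divided by $S$, equals $\mu_N(U)+o_P(1)$ uniformly.

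Some candidate $U_0$ has $\vartheta_N$ in its state cell and contains the $\rho/N$-neighborhood of every $x_l$. By (15) and (16), $\mathbb E\mu_N(U_0^c)\le C/\rho$. The maximizer therefore satisfies
$$\mu_N(U^c)=o_P(1). \tag{22}$$

**Step 2: The preliminary estimate.** Let $\Delta(x,\vartheta)$ be the distance from $(x,\vartheta)$ to the compact set $\{(x(s,\vartheta'),\vartheta'):(s,\vartheta')\in\mathcal A\}$. On $U$ we have $\Delta(x,\tilde\vartheta)\le C\rho/N$. Together with (22), this gives $\int\Delta(x,\tilde\vartheta)\,d\mu_N=o_P(1)$.

Consider any joint limit in law $(\vartheta',m)$ of $(\tilde\vartheta,m_N)$. By (19), $\mu_N$ converges jointly to $\mu=\int g^2\,m(\cdot,d\xi)$, whose support is $\operatorname{supp}\bar\nu$. Since $\int\Delta(x,\vartheta')\,d\mu=0$, this support lies in $M_{\vartheta'}$. Identifiability gives $\vartheta'=\vartheta_0$, so $\tilde\vartheta\to\vartheta_0$ in probability.

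On $U\cap U_0$, both $F(x,\tilde\vartheta)$ and $F(x,\vartheta_N)$ are $O(\rho/N)$. Integrate their squared difference against $\mu_N$ and use (22). With $v=\tilde\vartheta-\vartheta_N$, this yields
$$v^T\Big(\int(\partial_\vartheta F)^T\partial_\vartheta F\,(x,\vartheta_0)\,d\mu_N+o_P(1)\Big)v=O_P(\rho^2/N^2).$$
By (14), the matrix converges in law to $\int B^TPB\,d\mu$. This limit is almost surely positive definite. Indeed, if $PBv'=0$ on $\operatorname{supp}\nu$, then $v'\cdot X$ is linear in $Y$ there, and $v'^TJv'=0$. We conclude that $|\tilde\vartheta-\vartheta_N|=O_P(\rho/N)$.

In particular, the weight $\zeta(x)=1+N|F(x,\vartheta_N)|$ satisfies
$$\sup_U\zeta=O_P(\rho). \tag{23}$$

**Step 3: Derivatives of $\Psi$.** Insert $y''=\sqrt SH+\eta''$ in (10). The noise $\eta''$ is independent of $(H,U)$. Every $\vartheta$-derivative of $L_\vartheta$ has bounded operator norm, and $\|T_g1_U\|_{\rm HS}^2\le C\rho^dV$.

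Given $(H,U)$, every derivative of the terms containing $\eta''$ therefore has second moment at most $C(\|H\|^2/S+\rho^dV/S^2)$. By Sobolev's inequality, these terms are $o_P(1)$ in $C^2$ on a fixed ball around $\vartheta_0$.

The remaining term is $\operatorname{Re}\langle1_UT_gH,L_\vartheta H\rangle$. By (22), we may remove $1_U$ from it at a cost of $o_P(1)$ in $C^2$. Using (18), (19) and $g\varphi_i=\varphi_i$, we obtain
$$\sup|\Psi''|=O_P(1),\qquad \Psi'(\vartheta_N)=\Gamma_N+o_P(1),\qquad \Gamma_N=\int\sum_i\varphi_i\,\partial_\vartheta F_i\,dm_N. \tag{24}$$
Here and below, integrands are evaluated at $\vartheta_0$.

**Step 4: The value at the true state.** Write $L=L_{\vartheta_N}$. Each $F_i(\cdot,\vartheta_N)$ vanishes at every $x_l$. Thus (15), (17) and (18) give, for every $t$,
$$\|LH\|=O_P(N^{-t}),\qquad NL^*T_gH=NL^*H=j\operatorname{Op}(\psi_\varepsilon)H+o_P(1). \tag{25}$$
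Since $S\le N^{K_0}$, the two terms of $\sqrt SN\Psi(\vartheta_N)$ that contain $LH$ are $o_P(1)$.

We have $N|F_i(x',\vartheta_N)|\le C\zeta(x)(1+N|x-x'|)$. By (16), the integral kernel of $NL$ is then bounded by $C_t\zeta(x)N^d(1+N|x-x'|)^{-t}$. Young's inequality and (23) give
$$\|NL^*f\|\le C\|\zeta f\|,\qquad \|N1_UL\|_{\rm HS}^2\le CN^d\int_U\zeta^2=O_P(\rho^{d+2}V).$$
The second estimate shows that the centered quadratic noise term of $\sqrt SN\Psi(\vartheta_N)$ is $O_P\big((\rho^{d+2}V/S)^{1/2}\big)$.

Next, $\zeta(x)\le1+CN|x-x_l|$ for every $l$. Hence $\mathbb E\|\zeta^2T_gH\|^2\le C$ by (15) and (16), and
$$\|NL^*1_{U^c}T_gH\|^2\le C\mu_N(U^c)^{1/2}\|\zeta^2T_gH\|=o_P(1).$$

The last term of $\sqrt{2S}N\Psi(\vartheta_N)$ is
$$Z_N=\sqrt2\operatorname{Re}\langle NL^*1_UT_gH,\eta''\rangle.$$
Given $(H,U)$, it is a centered Gaussian vector. By (18), $\operatorname{Op}(\psi_\varepsilon)H$ is within $o_P(1)$ of the space of functions with spectrum in $\mathcal K$. By (19) and (25), the conditional covariance of $Z_N$ is therefore $(1+\varepsilon^2)\Xi_N+o_P(1)$, where $\Xi_N=\int\psi_\varepsilon\psi_\varepsilon^T\,dm_N$. Altogether,
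$$\sqrt{2S}\,N\Psi(\vartheta_N)=Z_N+O_P\big((\rho^{d+2}V/S)^{1/2}\big)+o_P(1). \tag{26}$$

**Step 5: Slope and covariance agree.** Define $\Gamma$ and $\Xi$ like $\Gamma_N$ and $\Xi_N$, with $m$ in place of $m_N$.

Consider any operator $\tilde L$ of the form (8) whose smooth multipliers $\tilde F_i$ vanish on the admissible signatures, with tapers $\tilde\varphi_i\in C_c^\infty(\Omega)$. As in (25), $N\tilde LH=o_P(1)$ and $N\tilde L^*H=j\operatorname{Op}(\tilde\psi)H+o_P(1)$, where $\tilde\psi=\sum_i\partial_x\tilde F_i\nabla\tilde\varphi_i$. The identity $\langle N\tilde L^*H,H\rangle=\langle H,N\tilde LH\rangle$ and (19) give $\int\tilde\psi\,dm=0$ almost surely.

Apply this to the entries of $\sum_iF_i\varphi_i\,(X-\gamma(Y))^T$. These have the required form, because $X-\gamma(Y)$ is a polynomial in $\xi$ with smooth coefficients. By the product rule and (14), on $M_{\vartheta_0}$ we get
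$$\tilde\psi=\psi_\varepsilon(X-\gamma(Y))^T-\sum_i\varphi_i\,\partial_\vartheta F_i.$$
Hence $\Gamma=\int\psi_\varepsilon(X-\gamma(Y))^T\,dm$. Now (7), the formula for $\mathbb Em$ and the Cauchy–Schwarz inequality give
$$\mathbb E|\Gamma-\mathbf J|+\mathbb E|\Xi-\mathbf J|\le C\varepsilon, \tag{27}$$
with $C$ independent of $\varepsilon$.

**Step 6: The zero of $\Psi$.** By (20) and (26), $\Psi(\vartheta_N)=o_P(1)$. Fix $\beta>0$ and consider the event that the smallest singular value of $\Gamma_N$ is at least $\beta$.

On this event, (24) and the contraction principle give a zero of $\Psi$ within $O_P(|\Psi(\vartheta_N)|)$ of $\vartheta_N$. The zero is unique in a ball whose radius is bounded below in probability. By Step 2, the estimator selects it with probability tending to one. Taylor's formula gives
$$\hat\vartheta_\varepsilon-\vartheta_N=-(\Gamma_N+o_P(1))^{-1}\Psi(\vartheta_N). \tag{28}$$

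Under (21), the pair $(\Gamma_N,\sqrt{2S}N\Psi(\vartheta_N))$ converges in law to $(\Gamma,\sqrt{1+\varepsilon^2}\,\Xi^{1/2}Z)$, with $Z$ independent of $m$.

For non-fading scenes, $\Gamma$ and $\Xi$ are deterministic and $\mathbf J=J$. Then (27) and (28) prove (a), with $\Sigma_\varepsilon=(1+\varepsilon^2)\Gamma^{-1}\Xi\,\Gamma^{-T}$. In general, let $\varepsilon\to0$ and then $\beta\to0$. Since $\mathbf J\succ0$ almost surely, (27) and (28) prove (b). ∎

## Appendix C: Proof of Theorem 2

**Step 1: Gaussian scenes.** Let $p_0=\nu(\{*\})$. Take a real $a\in C_c^\infty(\mathbb R^r)$ with $\int a^2=1-p_0$, supported in a small fixed neighborhood of the scattered part of $\operatorname{supp}\nu$. All these scatterers are admissible for states in a fixed closed ball $\mathcal B$ around $\vartheta_0$. Consider the model in which the scattered signal is circular Gaussian with covariance
$$K_\vartheta=S\int a(s)^2\,e_{x(s,\vartheta)}e_{x(s,\vartheta)}^*\,ds. \tag{29}$$

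For fixed $N$, this model is a limit of scenes. Take more and more paths of equal power whose profiles converge to $a^2ds$. Lindeberg's theorem gives convergence in law of the scattered signal. Convolution with the noise density and Scheffé's lemma turn this into convergence in total variation. The argument applies along every convergent sequence of states, so the convergence is uniform on $\mathcal B$.

We can thus choose scenes that are within $1/N$ of the Gaussian model in total variation, uniformly on $\mathcal B$. We can also require that their profiles and their sums (6) are within $1/N$ of the limiting ones. It now suffices to bound the risk in the Gaussian model, and we may reveal the LOS phase to the estimator.

**Step 2: An upper bound on the Fisher information.** Fix a unit direction $v$ in state space and denote differentiation along $v$ by a dot. Put $u_k(s)=a(s)e^{-jk\cdot x(s,\vartheta)}$. Then $K_\vartheta=GG^*$, where $(Gf)_k=\sqrt{S/n}\int u_kf\,ds$.

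Write $v\cdot\gamma(Y)=\sum_\alpha\gamma_\alpha(s,\vartheta)Y^\alpha$, with $\gamma$ from Lemma 1. Define the symmetric differential operator
$$\mathcal D=\tfrac12\sum_\alpha\big[\gamma_\alpha\,(j\nabla_s/N)^\alpha+(j\nabla_s/N)^\alpha\,\gamma_\alpha\big].$$
At $\xi=k/N$, the product rule gives
$$f_k:=\dot u_k+jN\mathcal Du_k=-jN\,v\cdot(X-\gamma(Y))\,u_k+O(1), \tag{30}$$
uniformly, with the error supported in $\operatorname{supp}a$.

Define $E$ like $G$, with $f_k$ in place of $u_k$. By the symmetry of $\mathcal D$,
$$\int(j\mathcal Du_k)\,\overline{u_{k'}}\,ds+\int u_k\,\overline{j\mathcal Du_{k'}}\,ds=0.$$
Therefore $\dot K=EG^*+GE^*$. In other words, the part of the derivative that is a function of $Y$ has no effect on the covariance.

Let $R=I+GG^*$. The covariance contributes $\operatorname{tr}(R^{-1}\dot KR^{-1}\dot K)$ to the Fisher information. Since $G^*R^{-1}G\preceq I$,
$$\begin{aligned}
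\operatorname{tr}(R^{-1}\dot KR^{-1}\dot K)&=2\operatorname{tr}(E^*R^{-1}E\,G^*R^{-1}G)+2\operatorname{Re}\operatorname{tr}\big((G^*R^{-1}E)^2\big)\\
&\le2\operatorname{tr}(E^*R^{-1}E)+2\|G^*R^{-1}E\|_{\rm HS}^2\\
&=2\operatorname{tr}\big(E^*(2R^{-1}-R^{-2})E\big)\ \le\ 2\|E\|_{\rm HS}^2 .
\end{aligned}$$
By (30) and convergence of Riemann sums,
$$\|E\|_{\rm HS}^2=SN^2\Big(\int a^2\,\mathbb E_\xi|v\cdot(X-\gamma(Y))|^2\,ds+o(1)\Big).$$
Since $R\succeq I$ and $\mathbb E_\xi\xi=0$, the LOS mean contributes at most $2SN^2(p_0v^TJ(*)v+o(1))$.

Now use (7) and let $\varepsilon\to0$. Uniformly on $\mathcal B$, the Fisher information matrix satisfies
$$I_N(\vartheta)\preceq2SN^2\Big(p_0J(*)+\int a^2J(s)\,ds+o(1)I\Big), \tag{31}$$
where $J(\cdot)$ is evaluated at $\vartheta$.

**Step 3: The risk bound.** Let $a=a_N$ vary so slowly that $p_0\delta_*+a_N^2ds\to\nu$ while (31) and (6) remain valid. By continuity of $J(\cdot)$, the information on $\tau=\sqrt{2S}N(\vartheta-\vartheta_0)$ is at most $J+o(1)I$ on bounded sets.

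We use the van Trees inequality [16]. For a smooth compactly supported prior with finite information matrix $I_0$, it bounds the Bayes squared error for $c^T\tau$ from below by $c^T(\mathbb EI(\tau)+I_0)^{-1}c$.

Choose a prior on $|\tau|\le t$ with $I_0\preceq Ct^{-2}I$. Projecting an estimate of $W\tau$ onto the image of this ball under $W$ cannot increase the loss, and makes the loss at most $4t^2\|W\|^2$. For all large $\beta$, the lower limit in (11) is therefore at least $\operatorname{tr}\big(W(J+Ct^{-2}I)^{-1}W^T\big)$. Letting $t\to\infty$ proves (11).

The scenes do not depend on $\vartheta$, so the bound also applies to estimators that know them. ∎

## Appendix D: Proofs of Theorem 3 and Proposition 1

**Proof of (12).** The upper bound holds because conditional expectation is the best predictor. For the LOS path both predictors are zero.

For the lower bound, rescale $\Omega$ to $(-1,1)^d$. The residual of $v\cdot X$ after linear prediction is then $z\cdot\xi$ for some $z\in\ker A^T$, and its variance is $|z|^2/3$.

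The function $\varphi=\prod_c(1-\xi_c^2)$ vanishes on the boundary, so $z\cdot\nabla\varphi$ is orthogonal to all functions of $Y$. Direct integration gives
$$\mathbb E_\xi[(z\cdot\xi)(z\cdot\nabla\varphi)]=-|z|^2\Big(\frac23\Big)^d,\qquad \mathbb E_\xi(z\cdot\nabla\varphi)^2=\frac43|z|^2\Big(\frac8{15}\Big)^{d-1}.$$
By the Cauchy–Schwarz inequality, $v^TJ(s)v\ge(5/6)^{d-1}|z|^2/3$.

**Proof of (13).** Rescale $\Omega$ to the unit cube. After reflections and a permutation, the slices are chords in the direction $z=(1,a_1,a_2)$. The linear residual of $\xi$ has covariance $zz^T/(12|z|^2)$.

Let $T$ be the length of a chord in units of $z$. Let $d\lambda$ be the translation-invariant measure on chords with $\int T\,d\lambda=1$. The conditional residual of $\xi$ has covariance $zz^T\int T^3d\lambda/12$.

For $0\le t\le1$, computing the overlap of the cube with its translate by $tz$ in two ways gives
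$$\int(T-t)_+\,d\lambda=(1-t)(1-a_1t)(1-a_2t).$$
Since $T\le1$ and $\int_0^1t(T-t)_+\,dt=T^3/6$, we obtain
$$\int T^3d\lambda=6\int_0^1t(1-t)(1-a_1t)(1-a_2t)\,dt=1-\frac{a_1+a_2}2+\frac{3a_1a_2}{10}.$$
This proves the formula for $\kappa$.

For fixed $a_1+a_2$, the function $\kappa$ is a concave quadratic in $a_1a_2$. Its minimum therefore lies, up to symmetry, on one of three segments:

- On $(a,0)$, the derivative is $-(3a-1)(a-1)/2$, and the minimum is $25/27$.
- On $(1,a)$, the derivative is $-(3a-2)(a-1)/5$, and the minimum is $121/135$.
- On $(a,a)$, the derivative is $(a-1)(12a^2-18a+5)/5$. The minimum is at $a=(9-\sqrt{21})/12$ and equals $5/6+7a/120=\kappa_*$.

The last value is the smallest. ∎

**Proof of Proposition 1.** Formula (2) gives
$$w=\frac{(\ell^2-|p|^2)u-2(\ell-p\cdot u)p}{|\ell u-p|^2}.$$
The observed arrival direction $O^Tw$ is thus a rational function $\Phi_\vartheta(u,\lambda)$ of the observed quantities $u$ and $\lambda=\ell+b$. With $p_\perp=p-(p\cdot u)u$, its expansion for large $\lambda$ is
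$$\Phi_\vartheta=O^T\Big[u-\frac{2p_\perp}{\lambda}+\frac{c(u,p)-2b\,p_\perp}{\lambda^2}+\cdots\Big], \tag{32}$$
where $c(u,p)$ does not depend on $b$.

Suppose that $x(\operatorname{supp}\nu,\vartheta_0)\subset M_\vartheta$. Then $\Phi_\vartheta=\Phi_{\vartheta_0}$ on a set of positive measure in $\mathbb S^{r-1}\times\mathbb R$. After clearing denominators, analyticity shows that the two functions are identical. The three coefficients in (32) determine $O$, $p$ and $b$ in turn, since $p\neq0$. The Doppler coordinate then determines $v_{\rm R}$, because the arrival directions span $\mathbb R^r$. Hence $\vartheta=\vartheta_0$.

Suppose next that $v^TJv=0$. By (12) and continuity, $Bv$ lies in the range of $A$ throughout $\operatorname{supp}\nu$. A first-order change of state along $v$ can then be compensated by moving the scatterer. Thus $\partial_v\Phi_\vartheta$ vanishes at $\vartheta_0$ on a set of positive measure, and hence identically. Differentiating the three coefficients in (32) shows in turn that the orientation, position and clock components of $v$ vanish. The Doppler coordinate does the same for the velocity component. Hence $J\succ0$. ∎

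## Appendix E: Proof of Theorem 4

**(a)** If $S\gg S_*$, then (20) holds for every sufficiently slow $\rho\to\infty$. Equations (26)–(28) did not use (21). For small $\varepsilon$, the deterministic matrix $\Gamma$ is invertible, and these equations give
$$|\hat\vartheta_\varepsilon-\vartheta_N|=O_P(\rho^{1+d/2}\delta_N)=o_P(\rho^d\delta_N),$$
because $d\ge3$. If the iterated limit in (a) were not zero, a diagonal choice of slowly growing $\rho$ would contradict this.

**(b)** By Step 1 of Appendix C, it suffices to treat the Gaussian model (29) with fixed $a$ and no LOS path.

Put $D(z)=\prod_c(1+N|z_c|)^{-1}$. Summation by parts in each coordinate gives
$$|\langle e_z,e_{z'}\rangle|\le CD(z-z'),\qquad |\langle\partial_ce_z,\partial_{c'}e_{z'}\rangle|\le CN^2D(z-z').$$
Locally, some $r$ coordinates of $x(\cdot,\vartheta)$ form a chart. Hence, uniformly in $z$,
$$\int a^2D(x(s,\vartheta)-z)^\beta ds\le\begin{cases}C_\beta N^{-r},&\beta>1,\\ CN^{-r}\log^rN,&\beta=1.\end{cases} \tag{33}$$
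The Fisher information in a unit direction is therefore at most
$$\|\dot K\|_{\rm HS}^2\le4\operatorname{tr}(G^*G\,\dot G^*\dot G)\le CS^2N^{2-r}.$$
Together with (31), this bounds it by $C/\delta_N^2$.

The total variation distance between two states is at most half the integral of the square root of the Fisher information along the segment joining them. For small $c$, two states whose positions differ by $2c\min(\delta_N,1)$, and which agree otherwise, are thus within $1/3$ in total variation. At one of them, any estimator errs by at least half this distance with probability at least $1/3$. Passing back to the scenes costs only $o(1)$.

**(c)** Let $K_t$ be the covariance (29) when the clock offset is shifted by $t$. Off the line through the terminals, the departure and arrival directions determine $s$ smoothly by triangulation. Any two signatures with clock shifts $t$ and $t'$ are therefore at distance at least $c|t-t'|$.

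Use $D(z)^2\le C(1+N|z|)^{-1/2}D(z)^{3/2}$ and (33) to obtain
$$\operatorname{tr}(K_tK_{t'})\le\lambda_N(1+N|t-t'|)^{-1/2},\qquad \lambda_N=CS^2N^{-r}=o(\log N).$$
Schur's test and (33) also give $\|K_t\|\le CSN^{-r}\log^rN\to0$.

Let $\mathcal L_t$ be the likelihood ratio with respect to pure noise. Gaussian integration gives, for large $N$,
$$\mathbb E_0\,\mathcal L_t\mathcal L_{t'}=\det(I-K_tK_{t'})^{-1}\le\exp\big(2\operatorname{tr}(K_tK_{t'})\big).$$
Average over independent uniform $t,t'$, and split according to whether $|t-t'|\le N^{-1/2}$. The second moment of the averaged likelihood ratio is at most
$$CN^{-1/2}e^{2\lambda_N}+\exp(2\lambda_NN^{-1/4})\to1.$$
The chi-square divergence, and hence the total variation distance, tends to zero. ∎
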